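\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\uH}{\underline{H}}
\newcommand{\tP}{\widetilde{P}^{(m)}}

\title{Whittaker modules and smooth points of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a family of parabolic Kazhdan--Lusztig polynomials which enter the characters of simple Whittaker modules for $\mathfrak{sl}_{mn}(\C)$ and are indexed by pairs $u\le y$ in $S_n$. We prove that such a polynomial is the monomial predicted by Lapid if and only if the Schubert variety $X_y$ is smooth at $u$. Earlier results of Lapid--M\'inguez and Gurevich gave one implication, under a pattern avoidance hypothesis. We also prove Mellit's duality conjecture: the conormal bundle of the cell of $x$ in a smooth Schubert variety $X_w$ has an open Borel orbit if and only if $X_{w_0x}$ is smooth at $w_0w$.
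\end{abstract}

\section{Introduction}

In type $A$, the Kazhdan--Lusztig polynomial $P_{u,y}$ equals $1$ exactly when the Schubert variety $X_y$ is smooth at $u$ \cite{KL,De}. Lapid and M\'inguez \cite{LM1} related such smoothness conditions to the irreducibility of parabolically induced representations of $p$-adic general linear groups, and to open orbits on conormal bundles. Using the Arakawa--Suzuki functor \cite{AS}, they deduced identities among Kazhdan--Lusztig polynomials of larger symmetric groups. Their setting imposes a pattern avoidance condition on the permutations. Conjectures of Lapid \cite{L1} and of Mellit \cite[\S6]{LM2} predict what remains true beyond it. In this paper we prove the smoothness criterion contained in the first conjecture, and the whole of the second.

We first fix the notation needed for the statement. Let $B\subset GL_n(\C)$ be the group of upper triangular matrices and $T$ the diagonal torus. For $y\in S_n$, let $C(y)$ be the Bruhat cell in the flag variety and $X_y$ its closure. We identify permutations with $T$-fixed points, write $w_0$ for the longest element, and put $\ell(u,y)=\ell(y)-\ell(u)$. Fix $m\ge1$. Cut $\{1,\dots,mn\}$ into $n$ consecutive blocks of size $m$, and let $W_\eta\cong(S_m)^n$ be the subgroup of $S_{mn}$ preserving each block. For $y\in S_n$, let $\tilde y\in S_{mn}$ be the permutation which maps block $i$ increasingly onto block $y(i)$. Following Lapid, define a Laurent polynomial $\tP_{u,y}$ by
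\[
\sum_{g\in W_\eta}\sgn(g)\,P_{\tilde ug,\tilde y}(q)=q^{\binom m2\ell(u,y)}\,\tP_{u,y}(q).
\]
The left side is a parabolic Kazhdan--Lusztig polynomial. Up to sign, $\tP_{u,y}(1)$ is the coefficient of a standard Whittaker module in the character of a simple one. Our main result combines Theorems \ref{main} and \ref{mellit}.

\begin{thm*}
Let $u\le y$ in $S_n$ and $m\ge1$. Then $\tP_{u,y}=1$ if and only if $X_y$ is smooth at $u$. If $X_{w_0u}$ is smooth, these conditions hold if and only if $B$ has an open orbit on the conormal bundle of $C(w_0y)$ in $X_{w_0u}$.
\end{thm*}

The first statement was conjectured by Lapid and the second by Mellit. Suppose that $X_y$ is smooth at some $213$-avoiding $u'\le u$. Under this hypothesis, Lapid and M\'inguez \cite{LM1} proved $\tP_{u,y}(1)=1$, and Gurevich \cite{Gu} proved $\tP_{u,y}=1$. The hypothesis already fails for the smooth pair $1324\le4231$. Mellit's conjecture was known when $w_0u$ avoids $231$ \cite{LM1,LM2}. Along the way we prove another part of Lapid's conjecture, the invariance of $\tP_{u,y}$ under descents of $y$. Lapid also predicts the constant term and the degree of $\tP_{u,y}$ at singular points. We do not prove those predictions.

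Our setting is related to Brown's treatment of Whittaker modules whose character and infinitesimal character determine the same subgroup of the Weyl group \cite{Bro}. He studies such a category through exact functors which annihilate all but one simple highest weight module in each double coset, and he reads off its multiplicities from the $P$-orbits on $G/P$. Both features have analogues here, with the subgroup $(S_m)^n$. After restriction to two blocks, only $m+1$ simple objects survive, and this controls $\tP_{u,y}$ under a change of $u$ by a reflection. The $P$-orbits for $m=2$ give one direction of Mellit's conjecture, by way of the action of $S_2$ on a tensor square.

Several further ingredients have precedents. The partial resolutions in Section \ref{descents} are modelled on those of Cortez \cite{Co}, and the first step of Theorem \ref{tight} on an argument of Gasharov \cite{Ga}. Proposition \ref{ineq} adapts the differentiation argument of Carrell and Peterson \cite{Ca}. Droschl \cite{Dr} has recently used vanishing cycles to show that open orbits on Lusztig's nilpotent varieties give representations with irreducible square. Proposition \ref{square} is a statement of the same kind for Schubert varieties. Open orbits for multiplicity free parameters are studied in \cite{L3,LSh,LM3}, and the description by forests in Section \ref{forests} may overlap with those works.

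In Section \ref{schubert} we review tangent spaces of Schubert varieties and prove that every smooth pair admits one of two elementary reductions. In Section \ref{whittaker} we relate $\tP_{u,y}$ to Whittaker modules, show that it is unchanged by both reductions, and bound its derivative. Section \ref{results} contains the proofs of the two main theorems.

\section{Schubert varieties of type $A$}\label{schubert}

\subsection{Rank functions and tangent spaces}

Let $E_\bullet$ be the standard flag of $\C^n$. For $0\le r,c\le n$, set
\[
\rk_y(r,c)=\#\{i\le r: y(i)>c\},\qquad d_{u,y}=\rk_y-\rk_u .
\]
A flag $F_\bullet$ lies in $C(y)$ when each map $F_r\to\C^n/E_c$ has rank $\rk_y(r,c)$. We have $u\le y$ if and only if $d_{u,y}\ge0$. The same holds on a partial flag variety, if we keep only the relevant values of $r$. Note the symmetries
\begin{equation}\label{sym}
d_{u^{-1},y^{-1}}(c,r)=d_{u,y}(r,c)=d_{w_0y,w_0u}(r,n-c).
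\end{equation}
For $i<j$, let $t_{ij}$ be the transposition, put $s_i=t_{i,i+1}$, and define the rectangle
\[
R_y(i,j)=\{(r,c): i\le r<j,\ \min(y(i),y(j))\le c<\max(y(i),y(j))\}.
\]
Replacing $y$ by $yt_{ij}$ adds the indicator function of $R_y(i,j)$ to $\rk_y$ if $y(i)<y(j)$, and subtracts it otherwise. In particular, if $u\le y$ and $u<ut_{ij}$, then $ut_{ij}\le y$ exactly when $d_{u,y}$ has no zero in $R_u(i,j)$.

\begin{thm}[\cite{LS,De}]\label{tangent}
Let $u\le y$. The Zariski tangent space $T_uX_y$ is spanned by the tangent lines of the $T$-stable curves from $u$ to $ut$, for the transpositions $t$ with $ut\le y$. The following are equivalent: $X_y$ is smooth at $u$; $\#\{t:u<ut\le y\}\le\ell(u,y)$; and $P_{u,y}=1$.
\end{thm}

The singular locus of $X_y$ is closed and $B$-stable, so smoothness at $u$ implies smoothness at every $z\in[u,y]$. The next lemma is a form of Lapid's tightness property \cite{L2}.

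\begin{lem}\label{zero}
Suppose $X_y$ is smooth at $u$. If $i<j$ and $y(i)<y(j)$, then $d_{u,y}$ has a zero in $R_y(i,j)$.
\end{lem}
\begin{proof}
Suppose not, and put $y'=yt_{ij}>y$. Then $d_{u,y'}$ and $d_{u,y}$ have the same zeros. By Theorem \ref{tangent}, $T_uX_{y'}=T_uX_y$. This space has dimension $\ell(y)<\dim X_{y'}$, which is impossible.
\end{proof}

\begin{lem}\label{crown}
Suppose $y$ has the pattern $3412$ in positions $i_1<i_2<i_3<i_4$. Let $z$ be obtained by rearranging these four values into the pattern $1324$. Then $d_{z,y}$ is the indicator function of $R_y(i_1,i_3)\cup R_y(i_2,i_4)$, and $X_y$ is singular at $z$.
\end{lem}
\begin{proof}
The first claim is a direct computation in $S_4$. Let $T'\subset T$ be the subtorus on which the coordinates $y(i_1),\dots,y(i_4)$ agree. The component of the $T'$-fixed locus of the flag variety through $y$ is the flag variety of $GL_4$, and Bruhat cells meet it in Bruhat cells. By the rank criterion, permutations which differ only in our four positions are ordered as their patterns are. Hence $X_y$ meets this component in $X_{3412}$, which is singular at $1324$. The fixed locus of a torus is smooth at every smooth point of the ambient variety, so $X_y$ is singular at $z$.
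\end{proof}

\subsection{Descents at a smooth point}\label{descents}

Let $u\le y$ and write $d=d_{u,y}$. Since $d\ge0$, at any zero $(r,c)$ of $d$ with $0<r<n$ we have
\begin{equation}\label{slide}
\begin{aligned}
y(r)>c&\ \Longrightarrow\ u(r)>c\text{ and }d(r-1,c)=0,\\
y(r+1)\le c&\ \Longrightarrow\ u(r+1)\le c\text{ and }d(r+1,c)=0.
\end{aligned}
\end{equation}

\begin{defi}
A right descent $r$ of $y$ is \emph{tight} for $u$ if $d(r,c)=0$ for some $c$ with $y(r+1)\le c<y(r)$. A left descent of $y$ is tight for $u$ if it is a tight right descent of $y^{-1}$ for $u^{-1}$.
\end{defi}

For the rest of this subsection we assume that $X_y$ is smooth at $u$, and that every left or right descent of $y$ is also one of $u$. Call $r$ a \emph{cut} if $r\in\{0,n\}$ or $y(r)<y(r+1)$. A \emph{run} is the interval $(r',r'']$ between consecutive cuts. Both $y$ and $u$ decrease on each run. Given a run and a value $c$, let $K$ and $K'$ be the numbers of positions in the run where $y>c$ and $u>c$, respectively. Then
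\begin{equation}\label{run}
d(r'',c)=d(r',c)+K-K',\qquad d(r'+K,c)=\max\big(d(r',c),d(r'',c)\big).
\end{equation}
Let $\mathcal F$ be the variety of partial flags whose dimensions are the cuts. Write $\bar X$ and $\bar u$ for the images of $X_y$ and $u$ in $\mathcal F$. Since $X_y$ is the full preimage of $\bar X$, the variety $\bar X$ is smooth at $\bar u$.

\begin{lem}\label{types}
Let $(r',r'']$ be a run, and let $r$ be a descent with $r'<r<r''$ which is not tight. Then at least one of the following holds.
\begin{itemize}
\item[(U)] There is $a\le r'$ with $y(a)>y(r)$, such that $d(\rho,c)>0$ for all cuts $\rho$ with $a\le\rho\le r'$ and all $c$ with $y(r+1)\le c<y(a)$.
\item[(D)] There is $b>r''$ with $y(b)<y(r+1)$, such that $d(\rho,c)>0$ for all cuts $\rho$ with $r''\le\rho<b$ and all $c$ with $y(b)\le c<y(r)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $k=r-r'$ and $l=r''-r$. Obtain $y'$ from $y$ by moving the $l$ smallest values of the run in front of the other $k$. This divides the run into a first and a second segment. Let $\mathcal F'$ be the partial flag variety with the additional dimension $r'+l$, and let $Z\subset\mathcal F'$ be the Schubert variety of $y'$. The projection $\pi:Z\to\bar X$ is an isomorphism between the open cells, and so it is birational.

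We claim that $\pi^{-1}(\bar u)$ has at least two points. Over $\bar u$, choose $F_{r'+l}$ to be spanned by $F_{r'}$ and the basis vectors with indices $u(r+1),u(r+2),\dots,u(r'')$. The rank conditions defining $Z$ become
\[
\max(K'-k,0)\le d(r',c)+\max(K-k,0)\qquad\text{for all }c.
\]
They hold by \eqref{run}. Now use the index $u(r)$ in place of $u(r+1)$. The left side changes only when $K'=k$, and then it becomes $1$. If $K>k$, the inequality still holds. If $K<k$, then $d(r',c)=d(r'',c)+k-K\ge1$. If $K=k$, then $y(r+1)\le c<y(r)$ and $d(r',c)=d(r,c)\ge1$, because $r$ is not tight. This proves the claim.

Thus $\pi^{-1}$ is not regular at the smooth point $\bar u$. By van der Waerden's purity theorem \cite[Ch.~II, \S4.4]{Sh}, there is an irreducible divisor $Z'\subset Z$ with $\bar u\in\pi(Z')$ and $\dim\pi(Z')<\dim Z'$. This divisor misses the open cell. It is therefore the Schubert variety of some $z=y't_{ij}$ with $i<j$ and $y'(i)>y'(j)$.

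Some value of $z$ in the first segment must exceed some value in the second, since otherwise $\pi$ is injective on the open cell of $Z'$. This leaves two possibilities:
\begin{itemize}
\item $i\le r'$, the position $j$ lies in the first segment, and $y(i)>y(r)$;
\item $j>r''$, the position $i$ lies in the second segment, and $y(j)<y(r+1)$.
\end{itemize}
On the cuts we have $\rk_{y'}=\rk_y$, and also $\rk_u\le\rk_z$ because $\bar u\in\pi(Z')$. Hence $d>0$ at all points of $R_{y'}(i,j)$ which lie on cuts. The first possibility gives (U) with $a=i$, and the second gives (D) with $b=j$.
\end{proof}

\begin{thm}\label{tight}
Suppose that $y\ne1$, that $X_y$ is smooth at $u$, and that every left or right descent of $y$ is one of $u$. Then some left or right descent of $y$ is tight for $u$.
\end{thm}
\begin{proof}
Suppose that no descent is tight. If $y(1)=1$ then $u(1)=1$, and we may delete this entry from both. So assume $y(1)>1$. Call $(r,c)$ a \emph{corner} if $d(r,c)=0$ and $y(r)\le c<y(r+1)$. By Lemma \ref{zero}, every cut other than $0$ and $n$ carries a corner.

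\emph{Step 1. There is a run $(r',r'']$ with corners $(r',c')$ and $(r'',c'')$ such that $c''<c'$.}

Let $(0,r_1]$ be the first run. If $d(r_1,c)=0$ and $y(r_1)\le c<y(1)$, then \eqref{run} produces a tight descent. So $d(r_1,c)>0$ for all such $c$. Since $d(y^{-1}(1),1)=0$, it follows that $y(r_1)\neq1$. Therefore $r_1<y^{-1}(1)$, and every corner $(r_1,c)$ has $c\ge y(1)$.

Apply the same reasoning to the inverses, using \eqref{sym}. We obtain $c^*<y(1)$ and a zero $(r,c^*)$ of $d$ with
\[
y^{-1}(1)\le r<y^{-1}(c^*+1).
\]
We now move this zero using \eqref{slide}. If $y(r)>c^*$, decrease $r$ until $y(r)\le c^*$. Otherwise increase $r$, if necessary, until $y(r+1)>c^*$. In both cases $r$ stays in the displayed range, and we arrive at a corner.

The cut $r_1$ thus has a corner in a column at least $y(1)$, while a later cut has a corner in the column $c^*<y(1)$. Choose a corner on each cut in between. The column must decrease between some two consecutive cuts, which proves Step 1.

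\emph{Step 2. The contradiction.}

We have $y(r'')\le c''<c'<y(r'+1)$. So there are descents $\alpha\le\beta$ in the run with
\[
y(\alpha+1)\le c'<y(\alpha),\qquad y(\beta+1)\le c''<y(\beta).
\]
Since $d(r',c')=d(r'',c'')=0$, the descent $\alpha$ does not satisfy (U), and $\beta$ does not satisfy (D). Let $r\in[\alpha,\beta]$ be the largest descent which does not satisfy (U). By Lemma \ref{types} it satisfies (D), for some $b$.

As $d(r'',c'')=0$ and $c''<y(r)$, we must have $y(b)>c''$. Hence $y(\beta+1)<y(b)<y(r+1)$, and there is $\gamma$ with $r<\gamma\le\beta$ and $y(\gamma+1)<y(b)<y(\gamma)$. By the choice of $r$, the descent $\gamma$ satisfies (U), for some $a$. If $y(a)>y(r)$, the same $a$ would show that $r$ satisfies (U). Therefore
\[
a<r<\gamma+1<b,\qquad y(\gamma+1)<y(b)<y(a)<y(r).
\]
This is a $3412$ pattern. Let $z$ be the permutation attached to it by Lemma \ref{crown}. Condition (U) for $\gamma$ and condition (D) for $r$ say that $d>0$ at all points of $R_y(a,\gamma+1)\cup R_y(r,b)$ which lie on cuts. Thus $\rk_u\le\rk_z$ on the cuts, and $\bar u$ lies in the closure of the cell of $\bar z$. But $\bar X$ is singular along that cell and smooth at $\bar u$, a contradiction.
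\end{proof}

\section{Characters of Whittaker modules}\label{whittaker}

\subsection{Standard and simple modules}

Let $\mathfrak g=\mathfrak{sl}_{mn}(\C)$. Choose a character $\eta$ of the upper nilradical which is nonzero precisely on the simple root spaces of $W_\eta$. Choose an integral weight $\lambda$ such that $\lambda+\rho$ is dominant with stabilizer $W_\eta$. As in \cite[\S2]{Bro}, each weight $\mu$ determines a standard Whittaker module $\std(\mu,\eta)$ with simple quotient $\irr(\mu,\eta)$. These depend only on the dot orbit $W_\eta\bullet\mu$, and different orbits give linearly independent standard classes.

Backelin \cite[Proposition 6.9]{Ba} constructed an exact functor from category $\mathcal O$ to Whittaker modules which sends $M(\mu)$ to $\std(\mu,\eta)$. It sends $L(\mu)$ to $\irr(\mu,\eta)$ if $\mu$ is antidominant for $W_\eta$, and to zero otherwise. For $y\in S_n$ put $\mu_y=w_0\tilde y\bullet\lambda$, where $w_0$ is now the longest element of $S_{mn}$.

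\begin{prop}\label{coeff}
The coefficient of $[\std(\mu_u,\eta)]$ in $[\irr(\mu_y,\eta)]$ is $(-1)^{m\ell(u,y)}\tP_{u,y}(1)$.
\end{prop}
\begin{proof}
The element $\tilde y$ is minimal in $W_\eta\tilde y=\tilde yW_\eta$. Apply translation to $\lambda$, and then Backelin's functor, to the Kazhdan--Lusztig character formula for $L(w_0\tilde y\bullet0)$. The result is
\[
[\irr(\mu_y,\eta)]=\sum_{x\in S_{mn}}\sgn(x\tilde y)P_{x,\tilde y}(1)\,[\std(w_0x\bullet\lambda,\eta)].
\]
The terms contributing to $\std(\mu_u,\eta)$ are those with $x\in W_\eta\tilde uW_\eta=\tilde uW_\eta$.
\end{proof}

We need the graded version of this computation. In the Hecke algebra of $S_{mn}$, let $H_x$ be the standard basis, normalized so that $\overline{H_s}=H_s+v-v^{-1}$. The Kazhdan--Lusztig basis is
\[
\uH_w=\sum_xh_{x,w}H_x,\qquad h_{x,w}=v^{\ell(x,w)}P_{x,w}(v^{-2}).
\]
For $u\in S_n$, define a linear functional and a polynomial by
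\[
\tau_u\Big(\sum_xa_xH_x\Big)=\sum_{g\in W_\eta}(-v)^{\ell(g)}a_{\tilde ug},\qquad
N_{u,y}=\tau_u(\uH_{\tilde y})=v^{m\ell(u,y)}\,\tP_{u,y}(v^{-2}).
\]
If $ws<w$ and $xs>x$, then $h_{x,w}=vh_{xs,w}$, and similarly on the left. Since $\tilde uW_\eta=W_\eta\tilde u$, we obtain the counterpart of Backelin's vanishing statement:
\begin{equation}\label{vanish}
\tau_u(\uH_w)=0\quad\text{unless $w$ is minimal in }W_\eta wW_\eta .
\end{equation}
Likewise, $P_{x,w}=P_{x^{-1},w^{-1}}$ gives $\tP_{u,y}=\tP_{u^{-1},y^{-1}}$. So each statement below about right descents also holds for left descents.

\subsection{Restriction to two blocks}

Suppose for the moment that $n=2$, and write $S_2=\{1,s\}$. The minimal double coset representatives are $z_0,\dots,z_m$, where $z_k$ exchanges the intervals $(m-k,m]$ and $(m,m+k]$. Thus $z_0=1$ and $z_m=\tilde s$. Brenti's formula \cite[Theorem 5.1]{Bre}, for a $k\times k$ square, says that $\sum_{g\in W_\eta}\sgn(g)P_{g,z_k}=q^{\binom k2}$. Therefore
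\begin{equation}\label{two}
\tau_1(\uH_{z_k})=v^k,\qquad\tau_s(\uH_{z_k})=\delta_{k,m}.
\end{equation}
By \eqref{vanish}, both functionals vanish on all other Kazhdan--Lusztig basis elements. We now return to arbitrary $n$.

\begin{prop}\label{move1}
If $s$ is a simple reflection of $S_n$ with $ys<y$, then $\tP_{u,y}=\tP_{us,y}$.
\end{prop}
\begin{proof}
We may assume $us>u$. Let $W'\cong S_{2m}$ permute the two blocks exchanged by $\tilde s$. Then $\tilde y=\widetilde{ys}\cdot\tilde s$, and the first factor is minimal in its coset modulo $W'$. Geck's theorem on induced cells \cite[\S3]{Ge} gives an expansion
\[
\uH_{\tilde y}=\sum_{x,z}p_{x,z}H_x\uH_z .
\]
Here $x$ runs over minimal representatives of $S_{mn}/W'$, and $z$ runs over the elements of $W'$ with $z\le_L\tilde s$ in the left preorder of \cite{KL}. In particular $\mathbf a(z)\ge\mathbf a(\tilde s)$, where $\mathbf a$ is Lusztig's function. The Robinson--Schensted shape of $z_k$ is $(2m-k,k)$, so $\mathbf a(z_k)=k$. Hence the only $z_k$ which can occur is $z_m$.

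Write $W_\eta=(W_\eta\cap W')\times W''$, where $W''$ acts on the other blocks, and set $p=\sum_{g\in W''}(-v)^{\ell(g)}p_{\tilde ug,z_m}$. By \eqref{two}, $N_{u,y}=v^mp$ and $N_{us,y}=p$. Since $\ell(u,y)=\ell(us,y)+1$, the result follows.
\end{proof}

\begin{prop}\label{move2}
Let $u\le y$, and let $r$ be a right descent of $y$ which is tight for $u$. Put $s=s_r$. Then $us<u$, $us\le ys$, and $\tP_{u,y}=\tP_{us,ys}$. In particular, taking $m=1$, we have $P_{u,y}=P_{us,ys}$.
\end{prop}
\begin{proof}
Choose $c$ as in the definition of tightness. By \eqref{slide}, $u(r)>c\ge u(r+1)$ and $d_{u,y}(r-1,c)=0$. So $us<u$, and $us\le ys$ by the lifting property. We use the following consequence of the recursion in \cite[(2.2.c)]{KL}: if a simple reflection $\sigma$ satisfies $w\sigma<w$, $x\sigma<x$ and $x\not\le w\sigma$, then $P_{x,w}=P_{x\sigma,w\sigma}$.

Fix $g\in W_\eta$, and call a value \emph{high} if it exceeds $mc$. Both $\tilde ug$ and $\tilde y$ are high on all of block $r$ and nowhere on block $r+1$. They have equally many high values in the earlier blocks.

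Multiply both on the right by the letters of a reduced word for $\tilde s$, one at a time. Let $(x,w)$ be the current pair and $\sigma=s_p$ the next letter. In both $x$ and $w$, the value at $p$ is high and the value at $p+1$ is not. Moreover
\[
\rk_x(p,mc)=\rk_w(p,mc)>\rk_{w\sigma}(p,mc),
\]
so $x\not\le w\sigma$. Each step therefore preserves the polynomial, and $P_{\tilde ug,\tilde y}=P_{\tilde ug\tilde s,\tilde y\tilde s}$. Now sum over $g$, noting that conjugation by $\tilde s$ preserves $W_\eta$ and the sign.
\end{proof}

To treat two blocks which are not adjacent, we use a positivity result of Billey and Braden.

\begin{thm}[\cite{BB}]\label{BB}
Let $W'\subset S_N$ be the group preserving each part of a set partition of $\{1,\dots,N\}$. Regard it as a product of symmetric groups, with Kazhdan--Lusztig polynomials $P'$. Let $x\in S_N$ be increasing on each part. For every $w\in S_N$ there are integers $c_z\ge0$ such that
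\[
P_{xg,w}(1)=\sum_{z\in W'}c_zP'_{g,z}(1)\qquad\text{for all }g\in W'.
\]
\end{thm}

This is what the proof of the main theorem of \cite{BB} establishes. Consider the hyperbolic localization of $\mathrm{IC}(X_w)$ to the flag variety of the Levi subgroup passing through $x$. By \cite{Bra} it is a sum of shifted intersection cohomology sheaves. Their stalks all have the same parity, because $X_w$ has no odd intersection cohomology. Finally, localization preserves the Euler characteristic of the stalk at each fixed point.

\begin{prop}\label{ineq}
If $u\le y$, then $N_{u,y}(1)\ge1$ and
\[
\frac{dN_{u,y}}{dv}(1)\ \ge\ m\cdot\#\{t:u<ut\le y\}.
\]
\end{prop}
\begin{proof}
Expand $\overline{H_x}$ along a reduced word. To first order at $v=1$, it equals $H_x+(v-v^{-1})\sum_{xt<x}H_{xt}$. Differentiating $\overline{\uH_w}=\uH_w$ at $v=1$ therefore gives
\[
\frac{dh_{x,w}}{dv}(1)=\sum_{t:\,xt>x}P_{xt,w}(1).
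\]
Insert this in the definition of $\tau_u$. Each $g\in W_\eta$ has $\ell(g)$ inversions, so the terms with $t\in W_\eta$ cancel the derivatives of the factors $(-v)^{\ell(g)}$. Let $T_{ij}$ be the set of transpositions between block $i$ and block $j$. What remains is
\begin{equation}\label{der}
\frac{d}{dv}\tau_u(\uH_w)\Big|_{v=1}=\sum_{\substack{i<j\\u(i)<u(j)}}\sigma_{ij},\qquad
\sigma_{ij}=\sum_{g\in W_\eta}\sum_{t\in T_{ij}}\sgn(g)P_{\tilde ugt,w}(1).
\end{equation}

Take $w=\tilde y$, and fix one pair $(i,j)$ in this sum. Apply Theorem \ref{BB} with $x=\tilde u$ and $W'=S_{2m}\times(S_m)^{n-2}$, where the first factor permutes the union of blocks $i$ and $j$. Let $c_k\ge0$ be the coefficient of $(z_k,1,\dots,1)$. The alternating sum over $(S_m)^{n-2}$ removes every $z$ with a nontrivial component in that group. By \eqref{two}, and by \eqref{der} for $n=2$, we get
\[
N_{u,y}(1)=\sum_{k=0}^mc_k,\qquad N_{ut_{ij},y}(1)=c_m,\qquad\sigma_{ij}=\sum_{k=0}^mkc_k .
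\]
In particular $N_{u,y}(1)\ge N_{ut_{ij},y}(1)$. Since $N_{y,y}=1$, following a chain from $u$ to $y$ proves the first claim. We also see that $\sigma_{ij}\ge0$ always, and that $\sigma_{ij}\ge mN_{ut_{ij},y}(1)\ge m$ when $ut_{ij}\le y$. The second claim now follows from \eqref{der}.
\end{proof}

\section{Main Results}\label{results}

\subsection{Parabolic Kazhdan--Lusztig polynomials at smooth points}

\begin{thm}\label{main}
Let $u\le y$ in $S_n$ and $m\ge1$. Then $\tP_{u,y}=1$ if and only if $X_y$ is smooth at $u$.
\end{thm}
\begin{proof}
If $\tP_{u,y}=1$, then $N_{u,y}=v^{m\ell(u,y)}$. Proposition \ref{ineq} gives $\#\{t:u<ut\le y\}\le\ell(u,y)$, so $X_y$ is smooth at $u$ by Theorem \ref{tangent}.

Conversely, suppose $X_y$ is smooth at $u$. We use induction on $\ell(y)+\ell(u,y)$, the case $y=1$ being trivial. We may pass to inverses whenever convenient.

If some descent $s$ of $y$ is not a descent of $u$, then $u<us\le y$ and $X_y$ is smooth at $us$. Proposition \ref{move1} and induction give $\tP_{u,y}=1$. Otherwise Theorem \ref{tight} provides a tight descent $s$. By Proposition \ref{move2}, $P_{us,ys}=P_{u,y}=1$, so $X_{ys}$ is smooth at $us$. The same proposition and induction give $\tP_{u,y}=\tP_{us,ys}=1$.
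\end{proof}

Combining the theorem with Proposition \ref{coeff} gives the following.

\begin{cor}
If $X_y$ is smooth at $u$, the coefficient of $[\std(\mu_u,\eta)]$ in $[\irr(\mu_y,\eta)]$ is $(-1)^{m\ell(u,y)}$.
\end{cor}

\subsection{Open orbits on conormal bundles}

Fix $x\le w$ in $S_n$. Write $i\prec j$ if $i<j$ and $x(i)<x(j)$, and let $e_{ij}$ be the matrix unit in position $(x(i),x(j))$. The elements $e_{ij}$ with $i\preceq j$ span an algebra $A_0$. The stabilizer of $x$ in $B$ is $A_0^\times$. The trace form identifies the conormal space of $C(x)$ in the flag variety, at $x$, with $\rad A_0$.

Call a pair $i\prec j$ \emph{admissible} if $xt_{ij}\le w$, that is, if $d_{x,w}>0$ on $R_x(i,j)$. If $(i,j)$ is admissible and $i\prec k\prec j$, then so are $(i,k)$ and $(k,j)$. The remaining pairs $i\prec j$ therefore span an ideal $I$ of $A_0$. Put $A=A_0/I$. By Theorem \ref{tangent}, $\rad A$ is dual to $T_xX_w/T_xC(x)$. So when $X_w$ is smooth, $B$ has an open orbit on the conormal bundle of $C(x)$ in $X_w$ if and only if
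\begin{equation}\label{open}
[A,\xi]=\rad A\quad\text{for some }\xi\in\rad A .
\end{equation}

\subsubsection{From smoothness to an open orbit}\label{forests}

Let $\Gamma_0$ be the directed graph on $\{1,\dots,n\}$ whose edges are the admissible covering pairs of $\prec$. Its edges correspond to the atoms of the Bruhat interval $[x,w]$.

\begin{lem}\label{forest}
If $X_w$ is smooth and $X_{w_0x}$ is smooth at $w_0w$, then the underlying graph of $\Gamma_0$ is a forest.
\end{lem}
\begin{proof}
Consider the irreducible Richardson variety $R=X_w\cap w_0X_{w_0x}$. At each fixed point $z\in[x,w]$ both factors are smooth. They meet transversally there, since they contain the cell and the opposite cell of $z$. So $R$ is smooth. Its Bia\l ynicki-Birula cells $R\cap C(z)$ have dimension $\ell(x,z)$. By Poincar\'e duality, $[x,w]$ has as many atoms as coatoms.

Attach to each atom or coatom the weight of the $T$-stable curve joining it to $x$ or $w$, respectively. Every weight of $T_xR$ is a sum of weights of atoms, by refining an admissible pair into covering pairs. Symmetrically, every weight of $T_wR$ is a sum of weights of coatoms. A subtorus acts trivially on $R$ if and only if it acts trivially on the tangent space at any one fixed point. Hence the weights of the atoms and the weights of the coatoms span the same space.

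All of this applies in particular to $x=1$, where the weights of the atoms are simple roots up to sign. We conclude that the weights of all the coatoms of $[1,w]$ are linearly independent. The same is then true of the coatoms of $[x,w]$, and by counting, of its atoms. The edge $(i,j)$ has weight $\pm(\epsilon_{x(i)}-\epsilon_{x(j)})$, so independence means that $\Gamma_0$ has no cycle.
\end{proof}

\begin{prop}\label{dense}
If $X_w$ is smooth and $X_{w_0x}$ is smooth at $w_0w$, then \eqref{open} holds.
\end{prop}
\begin{proof}
By Lemma \ref{forest}, each admissible pair is joined by a unique directed path in $\Gamma_0$. Call such paths admissible, and grade $A$ by path length, writing $A^l$ for the part of degree $l$. Let $\xi$ be the sum of the $e_{ij}$ over the edges of $\Gamma_0$.

Let $\Gamma_l$ be the graph whose vertices are the admissible paths of length $l$. Its edges are the admissible paths of length $l+1$, each joining its initial subpath to its final subpath. Then $[\xi,\cdot]:A^l\to A^{l+1}$ is the coboundary map of $\Gamma_l$, which is surjective if $\Gamma_l$ is a forest. It suffices to prove by induction that every $\Gamma_l$ is a forest.

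Suppose that $\Gamma_{l-1}$ is a forest and $\Gamma_l$ has a cycle. The graph $\Gamma_l$ is a subgraph of the line graph of $\Gamma_{l-1}$. A cycle in the line graph of a forest consists of edges through one vertex. So there is a path $\nu$ of length $l-1$ such that every edge of our cycle has the form $(a,\nu,b)$.

Take the smallest $a$ which occurs. It lies on two edges $(a,\nu,b)$ and $(a,\nu,b')$ of the cycle, with $b<b'$. In turn, $b'$ lies on a second edge $(a',\nu,b')$, with $a'>a$. The elements $a,a'$ are incomparable for $\prec$, since they are covered by the same element. So are $b,b'$, since they cover the same element. Hence $x$ has the pattern $2143$ in positions $a<a'<b<b'$, and $d_{x,w}>0$ on $R_x(a,b)\cup R_x(a',b')$.

Now $w_0x$ has the pattern $3412$ in these positions. By \eqref{sym}, the singular point $z$ of $X_{w_0x}$ given by Lemma \ref{crown} satisfies $z\ge w_0w$. This contradicts smoothness at $w_0w$.
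\end{proof}

\subsubsection{From an open orbit to smoothness}

For the converse we pass to the $P$-orbits on $G/P$ which parametrize the Whittaker modules of Section \ref{whittaker} for $m=2$. Here $X_w$ need not be smooth. We use the standard properties of vanishing cycles in \cite[Ch.~VIII and X]{KS}.

\begin{prop}\label{square}
If \eqref{open} holds, then $X_{w_0x}$ is smooth at $w_0w$.
\end{prop}
\begin{proof}
Lift $\xi$ to $\rad A_0$. For $m=1,2$, consider the flags in $\C^n\otimes\C^m$ with dimensions $m,2m,\dots,nm$, and let $P_m$ be the stabilizer of $E_\bullet\otimes\C^m$. Let $\mathcal K_m$ be the extension by zero of the constant sheaf on the orbit $P_m\tilde w$. This orbit is an affine space, so $\mathcal K_m$ is perverse up to shift. Write $M_m$ for the algebra of $m\times m$ matrices. The set
\[
\Sigma_m=\{(1+a)\tilde x:\ a\in(\rad A_0)^{\mathrm t}\otimes M_m\}
\]
is a transversal slice to $P_m\tilde x$. Define $f_m(a)=\operatorname{tr}((\xi\otimes1)a)$ on it. Let $\Phi_m$ be the stalk at $a=0$ of the vanishing cycles of $\mathcal K_m|_{\Sigma_m}$ with respect to $f_m$.

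\emph{Step 1. $\Phi_m$ is concentrated in one degree.}

The conormal space of $P_m\tilde x$ at $\tilde x$ is $\rad A_0\otimes M_m$. Let $D$ be the set of its covectors which also lie in the closure of the conormal bundle of another orbit in $\overline{P_m\tilde w}$. This is a proper closed subset, stable under $(A_0\otimes M_m)^\times$.

If $(i,j)$ is not admissible, choose a zero $(r,c)$ of $d_{x,w}$ in $R_x(i,j)$. On $\overline{P_m\tilde w}$ the rank at $(mr,mc)$ is at most its value at $\tilde x$. Among the differentials at $\tilde x$ of the minors expressing this condition are all the matrix units of $e_{ij}\otimes M_m$. Hence each element of $I\otimes M_m$ is the differential of a local function vanishing on $\overline{P_m\tilde w}$. Adding such a differential preserves the conormal variety of every subvariety of $\overline{P_m\tilde w}$. So $D$ is stable under translation by $I\otimes M_m$.

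By \eqref{open}, $[A\otimes M_m,\xi\otimes1]=\rad A\otimes M_m$. Thus the orbit of $\xi\otimes1$ is dense modulo $I\otimes M_m$, and $\xi\otimes1\notin D$. Near the origin, the vanishing cycles are therefore supported at one point. They are perverse up to shift, which proves Step 1.

For $m=1$, the same argument applies to every $B$-constructible perverse sheaf on $X_w$. The stalk of vanishing cycles is thus an exact functor on these sheaves, and it takes $\mathrm{IC}(X_x)$ to a line. By the Kazhdan--Lusztig inversion formula, $\mathrm{IC}(X_x)$ occurs in $\mathcal K_1[\ell(w)]$ with multiplicity $P_{w_0w,w_0x}(1)$. Therefore
\begin{equation}\label{lower}
\dim\Phi_1\ge P_{w_0w,w_0x}(1).
\end{equation}

\emph{Step 2. $\dim\Phi_1\le1$.}

The group $SL_2$ acts on the factor $\C^2$ and preserves $\Sigma_2$, $f_2$ and $\mathcal K_2$. Let $S$ be its diagonal torus, write $H^*_S(\mathrm{pt})=\C[\zeta]$, and let $\omega$ represent the nontrivial Weyl group element. By Step 1, the $S$-equivariant version of $\Phi_2$ is $\Phi_2\otimes\C[\zeta]$. The element $\omega$ sends $\zeta$ to $-\zeta$. It acts trivially on $\Phi_2$, because $SL_2$ is connected. So $\omega$ acts by a scalar in each degree of $\Phi_2\otimes\C[\zeta^{\pm1}]$.

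The $S$-fixed locus of $\Sigma_2$ is $\Sigma_1\times\Sigma_1$, and $\omega$ exchanges the factors. There $f_2$ restricts to the sum of two copies of $f_1$. A pair of flags in $C(w')\times C(w'')$ lies in $P_2\tilde w$ exactly when the permutation matrices of $w'$ and $w''$ add up to twice that of $w$. This forces $w'=w''=w$. Hence $\mathcal K_2$ restricts to $\mathcal K_1\boxtimes\mathcal K_1$.

Since $\zeta$ is nilpotent on the complement of the fixed locus, restriction to that locus becomes an isomorphism after inverting $\zeta$. With the Thom--Sebastiani isomorphism \cite{Ma}, we obtain an $\omega$-equivariant isomorphism, graded up to shift,
\[
\Phi_2\otimes\C[\zeta^{\pm1}]\cong\Phi_1\otimes\Phi_1\otimes\C[\zeta^{\pm1}].
\]
As $\Phi_1$ lies in one degree, $\omega$ acts on each nonzero graded piece of the right side by the flip of $\Phi_1\otimes\Phi_1$, up to sign. The flip is a scalar only if $\dim\Phi_1\le1$. This proves Step 2.

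Now \eqref{lower} gives $P_{w_0w,w_0x}=1$, and Theorem \ref{tangent} completes the proof.
\end{proof}

\begin{thm}\label{mellit}
Let $x\le w$ in $S_n$, and suppose $X_w$ is smooth. The following are equivalent.
\begin{enumerate}
\item The conormal bundle of $C(x)$ in $X_w$ has an open $B$-orbit.
\item $X_{w_0x}$ is smooth at $w_0w$.
\item $\tP_{w_0w,w_0x}=1$ for some, or equivalently every, $m\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions \ref{dense} and \ref{square} give the equivalence of the first two conditions. Theorem \ref{main} gives the equivalence of the last two.
\end{proof}

\begin{rem}
Proposition \ref{dense} can fail when $X_w$ is singular. For $x=1324$ and $w=4231$, the variety $X_{w_0x}$ is smooth at $w_0w$. However, $\rad A$ has dimension $4$ and square zero, and $A^\times$ acts on it through a torus of dimension $3$. This is why the proof of Theorem \ref{main}, which covers all pairs, goes through tight descents rather than open orbits.
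\end{rem}

\end{document}
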